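\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Obstruction to embedding locally linear groups]{Obstruction to a Higman embedding theorem for locally linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable group whose finitely generated subgroups are all linear over $\mathbb{Z}$, and which is not a subgroup of any finitely presented group. This answers a question of Baumslag, Cannonito and Miller (Problem 5.16 of the Kourovka Notebook). The group is torsion-free and residually finite. The obstruction is that it solves finite systems of equations whose consistency no algorithm can confirm. We also show that an oracle removes this obstruction, for all countable locally linear groups, exactly when it decides the halting problem.
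\end{abstract}

\maketitle

\section*{Introduction}

Higman's theorem \cite{Higman} describes the finitely generated subgroups of finitely presented groups: they are the recursively presented ones. It does not describe the other subgroups, which need not have recursive presentations. Baumslag, Cannonito and Miller took up this problem in \cite{BCM}. Call a group \emph{locally linear} if each of its finitely generated subgroups embeds in $\mathrm{GL}_n$ of a field, for some $n$. They proved that a countable locally linear group embeds in a finitely presented group when the degree $n$ can be bounded.

They asked whether the bound is needed: does every countable locally linear group embed in a finitely presented group? This is Problem 5.16 in the Kourovka Notebook \cite{Kourovka} and Problem (FP9) in \cite{BMS}, and to our knowledge it has remained open. No single finitely generated subgroup can give an obstruction, since finitely generated linear groups have solvable word problem. Recent embedding theorems do not decide the question either. Every countable group embeds in a group of type $FP_2$ \cite{Leary}, and even of type $FP_n$ \cite{BM}, but these overgroups need not be finitely presented. The overgroups of type $F_\infty$ announced in \cite{OpenAI} are built for finitely generated recursively presented groups. We show that the answer is no.

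\begin{thm}\label{thm:first}
There is a countable, torsion-free, residually finite group $L$ such that
\begin{enumerate}
\item every finitely generated subgroup of $L$ embeds in $\mathrm{GL}_n(\mathbb{Z})$ for some $n$, and also in a hyperbolic group;
\item $L$ embeds in no finitely presented group.
\end{enumerate}
\end{thm}

We follow the method by which Rauzy \cite{Rauzy} obstructed a Higman theorem for residually finite groups. He isolated an effective property that the intended overgroups have automatically and pass on to their subgroups. He then violated it with one of Dyson's doubles \cite{Dyson}, glued along a profinitely closed set built from the list of all Turing machines. His property concerns finite quotients. Ours concerns equations.

Let $B$ be a group with a fixed finite generating set. A \emph{system} over $B$ is a finite set of equations between words in these generators and in some unknowns. It is \emph{consistent} if it has a solution in some group that contains $B$. Say that a group $G$ is \emph{effectively consistent} if, for each finitely generated subgroup $B$ of $G$, some algorithm halts on every system over $B$ that has a solution in $G$, and halts on no inconsistent system. Our main construction gives the following.

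\begin{thm}\label{thm:main}
There is a countable, torsion-free, residually finite group that satisfies condition (1) of Theorem \ref{thm:first} and is not effectively consistent.
\end{thm}

Two observations lead from this to Theorem \ref{thm:first}.

\begin{fact}\label{fact:fp}
Finitely generated recursively presented groups are effectively consistent.
\end{fact}

\begin{fact}\label{fact:sub}
Effective consistency is inherited by subgroups.
\end{fact}

For Fact \ref{fact:fp}, write the generators of $B$ as words in those of $G$, and search simultaneously for values of the unknowns and for derivations of the equations. The search ends exactly when the system has a solution in $G$. For Fact \ref{fact:sub}, use the algorithm of the larger group.

The recursion-theoretic use of finite systems of equations comes from the theory of algebraically closed groups \cite{Macintyre,Ziegler}. If linearity is not required, it is much easier to find countable groups that do not embed although their finitely generated subgroups do, and we claim no novelty for that phenomenon (see \cite{BCM}). The difficulty is to solve infinitely many systems over the same subgroup while keeping every finitely generated subgroup linear. For this we use the construction of Rips \cite{Rips}, a classical source of unsolvable problems in hyperbolic groups \cite{BMShort}, together with theorems of Agol, Haglund and Wise.

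Section \ref{sec:doubles} introduces a family of doubles and reduces Theorem \ref{thm:main} to finding a suitable subgroup of one hyperbolic group. Section \ref{sec:construction} constructs that subgroup. Section \ref{sec:oracle} determines the oracles relative to which the question has a positive answer.

Throughout, $M_0,M_1,\dots$ is an effective list of all Turing machines, and $\mathcal{A}$ is the set of those $k$ for which $M_k$ never halts on the empty tape. Thus $\mathcal{A}$ is not recursively enumerable.

\section{Doubles of subgroups of a Rips group}\label{sec:doubles}

Dyson's groups consist of two copies of the lamplighter group, in which some of the lamps of one copy are identified with those of the other. We replace the lamplighter group by an infinitely generated subgroup of a hyperbolic group. The subgroup is chosen so that each of its finitely generated subgroups sees only finitely many of the identifications.

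Boone's construction (see \cite[Chapter 12]{Rotman}), applied to a universal machine, gives a finitely presented group $Q_0=\langle X\mid R\rangle$ and a computable sequence of words $(w_k)_{k\geq0}$ over $X$ such that
\[
w_k\neq1\text{ in }Q_0\iff k\in\mathcal{A}.
\]
This group is obtained from free groups by free products and HNN extensions, so it is torsion-free. Set
\[
P=Q_0*\langle b\rangle,\qquad Q=P*\langle a\rangle,\qquad P_k=a^kPa^{-k}\quad(k\in\mathbb{Z}),
\]
where $a$ and $b$ have infinite order. The normal closure $K$ of $P$ in $Q$ is the free product of the groups $P_k$, and $Q=K\rtimes\langle a\rangle$.

Rips' construction \cite{Rips}, applied to $Q$, gives a group $\Gamma$ with generators $X\cup\{a,b\}\cup Y$, where $Y=\{y_1,y_2\}$, and relations
\begin{equation}\label{eq:rips}
zyz^{-1}=W_{z,y},\qquad z^{-1}yz=W'_{z,y},\qquad r=W_r,
\end{equation}
for $z\in X\cup\{a,b\}$, $y\in Y$ and $r\in R$. The right-hand sides are words over $Y$, chosen so that the presentation satisfies $C'(1/6)$ and no relator is a proper power. Hence $\Gamma$ is a torsion-free hyperbolic group, and has solvable word problem. The subgroup $N=\langle Y\rangle$ is normal, and is the kernel of the natural map $\pi:\Gamma\to Q$. Define
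\[
\Gamma_m=\pi^{-1}\bigl(\langle P_0,\dots,P_m\rangle\bigr),\qquad\Gamma_\infty=\bigcup_{m\geq0}\Gamma_m.
\]
For $k\geq0$ and $e\geq1$, consider the word $v_{k,e}$ and the element $u_{k,e}$ given by
\[
v_{k,e}=w_k\,b^e\,w_k^{-1}\,b^{-e},\qquad u_{k,e}=a^k\,v_{k,e}\,a^{-k}\in\Gamma_k.
\]
The element $u_{k,e}$ lies outside $N$ if $k\in\mathcal{A}$, and in $N$ otherwise.

Let $g\mapsto\hat g$ be an isomorphism from $\Gamma$ to a second copy $\hat\Gamma$. For a subgroup $C$ of $\Gamma_\infty$, we study the double
\[
L(C)=\Gamma_\infty*_C\hat\Gamma_\infty,
\]
in which $c$ is identified with $\hat c$ for each $c\in C$. It is countable and torsion-free. For $g\in\Gamma_\infty$, the equality $g=\hat g$ holds in $L(C)$ only if $g\in C$.

We need three known results. A group is \emph{virtually special} if it has a finite index subgroup which is the fundamental group of a compact special cube complex; the definition will not be used. A subgroup $H$ of $G$ is \emph{malnormal} if $gHg^{-1}\cap H=\{1\}$ for all $g\notin H$.

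\begin{fact}\label{fact:special}
The following statements hold.
\begin{enumerate}
\item A group with a finite $C'(1/6)$ presentation is virtually special \textup{(\cite{Wise04} and \cite{Agol})}.
\item A virtually special hyperbolic group embeds in $\mathrm{GL}_n(\mathbb{Z})$ for some $n$, and its quasiconvex subgroups are closed in its profinite topology \textup{(\cite{HW})}.
\item If $G$ is a virtually special hyperbolic group and $H$ is a malnormal quasiconvex subgroup, then the double $G*_HG$ is hyperbolic \textup{(\cite{BF,KM})} and virtually special \textup{(\cite[Theorem 13.3]{Wise21})}.
\end{enumerate}
\end{fact}

In (3), Wise's theorem requires $H$ to be quasiconvex in the double. This holds because the double retracts onto $G$.

The next proposition translates the properties required in Theorem \ref{thm:main} into conditions on $C$.

\begin{prop}\label{prop:main}
Let $C$ be a subgroup of $\Gamma_\infty$.
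\begin{enumerate}
\item Suppose that $C\cap\Gamma_m$ is quasiconvex and malnormal in $\Gamma$ for every $m$. Then every finitely generated subgroup of $L(C)$ embeds in a hyperbolic group which is linear over $\mathbb{Z}$.
\item Suppose that $C$ is closed in the profinite topology of $\Gamma$. Then $L(C)$ is residually finite.
\item Suppose that $C\cap N=\{1\}$, and that for every $k\in\mathcal{A}$ there is $e\geq1$ with $u_{k,e}\in C$. Then $L(C)$ is not effectively consistent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $C_m=C\cap\Gamma_m$. A finitely generated subgroup of $L(C)$ lies in $\langle\Gamma_m,\hat\Gamma_m\rangle$ for some $m$. An element of $\Gamma_m\setminus C_m$ does not belong to $C$. By the normal form theorem for amalgams, it follows that
\[
\langle\Gamma_m,\hat\Gamma_m\rangle\cong\Gamma_m*_{C_m}\hat\Gamma_m.
\]
By the same theorem, this group embeds in $\Gamma*_{C_m}\hat\Gamma$. The latter is hyperbolic and linear over $\mathbb{Z}$ by Fact \ref{fact:special}.

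(2) This is the usual argument for doubles, as in \cite{Dyson}. Let $g\neq1$ be an element of $L(C)$. If $g\in C$, it survives under the map $L(C)\to\Gamma$ that identifies the two copies, and $\Gamma$ is residually finite. Otherwise $g$ is an alternating product of elements of the two copies of $\Gamma_\infty\setminus C$. As $C$ is closed, there is a finite quotient $f:\Gamma\to F$ that sends none of these finitely many elements into $f(C)$. The image of $g$ in $F*_{f(C)}\hat F$ is then reduced, hence non-trivial. This amalgam is virtually free, so it is residually finite.

(3) Let $B=\langle N,\hat N\rangle\leq L(C)$, with the finite generating set $Y\cup\hat Y$. Let $E$ be the finitely presented group with generators $X\cup\{b\}\cup Y$, subject to those relations \eqref{eq:rips} in which $a$ does not occur. The subgroup $N_E$ of $E$ generated by $Y$ is normal, and $E/N_E=P$. For each $k\geq0$ there is a homomorphism
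\[
\varphi_k:E\to\Gamma_\infty,\qquad z\mapsto a^kza^{-k}\quad(z\in X\cup\{b\}\cup Y).
\]
It sends $N_E$ into $N$, and $v_{k,e}$ to $u_{k,e}$. Let $\hat\varphi_k:E\to\hat\Gamma_\infty$ be its copy. By repeated use of the relations $aya^{-1}=W_{a,y}$, we can compute from $k$ a word over $Y$ that represents $\varphi_k(y)$, for each $y\in Y$.

We define a system $\Sigma_{k,e}$ over $B$. It has two unknowns $\psi(z)$ and $\hat\psi(z)$ for each generator $z$ of $E$. Its first equations say that both families of unknowns satisfy the defining relations of $E$. Thus a solution in a group $H\geq B$ is a pair of homomorphisms $\psi,\hat\psi:E\to H$. The remaining equations are
\[
\psi(y)=\varphi_k(y),\quad\hat\psi(y)=\hat\varphi_k(y)\quad(y\in Y),\qquad\psi(v_{k,e})=\hat\psi(v_{k,e}).
\]
This system is finite, and can be computed from $k$ and $e$.

Suppose that $k\in\mathcal{A}$, and choose $e$ with $u_{k,e}\in C$. Then $u_{k,e}\neq1$, and $(\varphi_k,\hat\varphi_k)$ is a solution of $\Sigma_{k,e}$ in $L(C)$.

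Suppose now that $k\notin\mathcal{A}$, and let $e$ be such that $u_{k,e}\neq1$ in $\Gamma$. We claim that $\Sigma_{k,e}$ is inconsistent. Let $(\psi,\hat\psi)$ be a solution in a group that contains $B$. The maps $\psi$ and $\varphi_k$ agree on $Y$, hence on $N_E$. So do $\hat\psi$ and $\hat\varphi_k$. Since $w_k=1$ in $Q_0$, the word $v_{k,e}$ is trivial in $P$, so it represents an element of $N_E$. Therefore
\[
u_{k,e}=\psi(v_{k,e})=\hat\psi(v_{k,e})=\hat u_{k,e}.
\]
This is an equality between elements of $B$, so it holds in $L(C)$, and $u_{k,e}\in C$. But $u_{k,e}$ is a non-trivial element of $N$, and $C\cap N=\{1\}$. This contradiction proves the claim.

Assume finally that $L(C)$ is effectively consistent, and take the algorithm associated with $B$. Using the solution of the word problem in $\Gamma$, list all pairs $(k,e)$ with $u_{k,e}\neq1$. Run the algorithm in parallel on the corresponding systems $\Sigma_{k,e}$, and print $k$ whenever one of these runs halts. By the last two paragraphs, the integers printed are exactly the elements of $\mathcal{A}$. This is impossible.
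\end{proof}

It remains to find one subgroup $C$ that meets the three hypotheses together. The proof of (3) searches through all exponents $e$, so we are free to choose the exponents in a non-computable way.

\section{Construction in $\Gamma$}\label{sec:construction}

\begin{lem}\label{lem:malnormal}
Let $S\subseteq\mathcal{A}$, and let $(e_k)_{k\in S}$ be pairwise distinct positive integers. Let $H$ be the subgroup of $\Gamma$ generated by the elements $u_{k,e_k}$, $k\in S$.
\begin{enumerate}
\item These elements form a free basis of $H$, and $H\cap N=\{1\}$.
\item The subgroup $H\cap\Gamma_m$ is generated by the $u_{k,e_k}$ with $k\in S$ and $k\leq m$.
\item If $S$ is finite, then $H$ is quasiconvex in $\Gamma$.
\item $H$ is malnormal in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\in S$, let $v_k$ be the element of $P$ represented by $v_{k,e_k}$. Since $w_k\neq1$, it is cyclically reduced, with four syllables, in $P=Q_0*\langle b\rangle$. So $V_k=a^k\langle v_k\rangle a^{-k}$ is an infinite cyclic subgroup of $P_k$. As $K$ is the free product of the $P_k$, the group $V=\pi(H)$ is the free product of the $V_k$, $k\in S$. Thus $\pi$ sends the given generators of $H$ to a free basis of $V$, which proves (1). Moreover $V\cap\langle P_0,\dots,P_m\rangle$ is generated by the $V_k$ with $k\leq m$. Since $\pi$ is injective on $H$, this proves (2).

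Let $h\in H$ have length $\ell\geq1$ in the free basis. Then
\[
\pi(h)=a^{k_1}\,v_{k_1}^{n_1}\,a^{k_2-k_1}\,v_{k_2}^{n_2}\cdots v_{k_s}^{n_s}\,a^{-k_s},
\]
where consecutive indices $k_i$ are distinct, the $n_i$ are non-zero, and $\sum|n_i|=\ell$. This element has at least $4\ell$ syllables in $Q=Q_0*\langle b\rangle*\langle a\rangle$. Each generator of $\Gamma$ is sent by $\pi$ into one of the three factors, so $h$ has length at least $4\ell$ in $\Gamma$. When $S$ is finite, this says that the finitely generated subgroup $H$ is undistorted. It is therefore quasiconvex, which proves (3).

For (4) we use the following standard properties of a free product \cite[Section 4.1]{MKS}. Two non-trivial cyclically reduced elements that are conjugate have the same number of syllables. If this number is one, they lie in the same factor, and so does every element that conjugates one to the other. If it is at least two, each is a cyclic permutation of the other. In that case the centralizer of either element is generated by the shortest initial segment of which it is a power.

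We first work in $P$, and show that for $g\in P$, $k,l\in S$ and $i,j\neq0$,
\begin{equation}\label{eq:inP}
gv_k^ig^{-1}=v_l^j\quad\Longrightarrow\quad k=l\ \text{ and }\ g\in\langle v_k\rangle.
\end{equation}
The syllables of $v_k^i$ that lie in $\langle b\rangle$ are $b^{\pm e_k}$. Hence $e_k=e_l$, so that $k=l$, and a count of syllables gives $|i|=|j|$. Read cyclically, the syllable $b^{e_k}$ is followed by $w_k^{-1}$ in positive powers of $v_k$, and by $w_k$ in negative powers. These two elements differ because $Q_0$ is torsion-free. So $i=j$, and $g$ centralizes $v_k^i$. The shortest initial segment of which $v_k^i$ is a power is $v_k^{\pm1}$, because $b^{e_k}\neq b^{-e_k}$. This gives \eqref{eq:inP}.

Next we show that $V$ is malnormal in $Q$. Suppose that $gcg^{-1}=c'$, with $g\in Q$ and $c,c'\in V\setminus\{1\}$. After multiplying $g$ on both sides by elements of $V$, we may assume that $c$ and $c'$ are cyclically reduced in the free product of the $V_k$, and hence in $K$. Write $g=g'a^n$ with $g'\in K$. Then $a^nca^{-n}$ is cyclically reduced in $K$, and $g'$ conjugates it to $c'$.

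If $c$ has one syllable, say $c\in V_k$, then $k+n\in S$, $c'\in V_{k+n}$ and $g'\in P_{k+n}$. Conjugating back into $P$ and applying \eqref{eq:inP}, we get $n=0$ and $g\in V_k$.

If $c$ has at least two syllables, then $c'$ is a cyclic permutation of $a^nca^{-n}$. Comparing one syllable gives $v_k^i=v_{k+n}^j$ for some $k$ with $k,k+n\in S$ and some $i,j\neq0$. So again $n=0$. Now $c'$ is a cyclic permutation of $c$, and such a permutation is a conjugation by an element of $V$. We may therefore assume that $c'=c$. Then $g$ lies in the centralizer of $c$ in $K$. This centralizer is generated by an initial segment of $c$, so $g\in V$.

We can now lift to $\Gamma$. Suppose that $ghg^{-1}=h'$, with $g\in\Gamma$ and $h,h'\in H\setminus\{1\}$. By (1) and the malnormality of $V$, we have $\pi(g)\in V$. After multiplying $g$ on the left by an element of $H$, we may assume that $g\in N$, and we must show that $g=1$. We have $\pi(h')=\pi(h)$, hence $h'=h$. In a torsion-free hyperbolic group, the centralizer of a non-trivial element is infinite cyclic. So if $g\neq1$, some non-trivial power of $h$ is a power of $g$, and lies in $N$. This contradicts (1).
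\end{proof}

\begin{lem}\label{lem:main}
There is a subgroup $C$ of $\Gamma_\infty$ that satisfies the hypotheses of all three parts of Proposition \ref{prop:main}.
\end{lem}

\begin{proof}
Write $\mathcal{A}=\{k_1<k_2<\cdots\}$ and $\Gamma=\{g_1,g_2,\dots\}$. We choose increasing exponents $e_{k_1},e_{k_2},\dots$ by induction, starting with $e_{k_1}=1$.

Suppose that the first $j$ exponents are chosen, and let $H_j$ be generated by the corresponding $j$ elements $u_{k,e_k}$. It is quasiconvex by Lemma \ref{lem:malnormal}, hence closed in the profinite topology of $\Gamma$ by Fact \ref{fact:special}. So there is a finite quotient $f_j:\Gamma\to F_j$ such that
\[
f_j(g_i)\notin f_j(H_j)\qquad\text{whenever }i\leq j\text{ and }g_i\notin H_j.
\]
Put $e_{k_{j+1}}=2\,|F_j|\,e_{k_j}$. Finally, let $C=\bigcup_jH_j$.

For $k\in\mathcal{A}$ with $k>k_j$, the exponent $e_k$ is a multiple of $|F_j|$. Thus $f_j$ kills $b^{e_k}$, and with it $u_{k,e_k}$. It follows that $f_j(C)=f_j(H_j)$. If $g_i\notin C$, then $g_i\notin H_i$, and so $f_i(g_i)\notin f_i(C)$. This shows that $C$ is closed.

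Apply Lemma \ref{lem:malnormal} with $S=\mathcal{A}$. It gives $C\cap N=\{1\}$, and shows that $C\cap\Gamma_m$ is generated by the $u_{k,e_k}$ with $k\in\mathcal{A}$ and $k\leq m$. The same lemma, applied to this finite set of indices, shows that $C\cap\Gamma_m$ is quasiconvex and malnormal in $\Gamma$. By construction, $C$ contains $u_{k,e_k}$ for every $k\in\mathcal{A}$.
\end{proof}

From now on, $L$ denotes the group $L(C)$ for this subgroup $C$. By Proposition \ref{prop:main} it has all the properties stated in Theorem \ref{thm:main}, and Theorem \ref{thm:first} follows.

We have not shown that $L$ is an increasing union of finitely presented groups. We leave open whether every increasing union of a sequence of finitely presented linear groups embeds in a finitely presented group.

\section{Embeddings relative to an oracle}\label{sec:oracle}

Every countable group embeds in a two-generator group \cite{HNN}. One can therefore ask how complicated the presentation of a finitely generated overgroup has to be. For an oracle $\mathcal{O}\subseteq\mathbb{N}$, call a group \emph{$\mathcal{O}$-presented} if it has a finite generating set and a set of defining relations that is recursively enumerable relative to $\mathcal{O}$. The next result shows that $L$ is, in this sense, as hard to embed as all countable locally linear groups taken together.

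\begin{prop}
For an oracle $\mathcal{O}$, the following are equivalent.
\begin{enumerate}
\item One $\mathcal{O}$-presented group contains all countable locally linear groups.
\item Every countable locally linear group embeds in some $\mathcal{O}$-presented group.
\item The group $L$ embeds in some $\mathcal{O}$-presented group.
\item The halting problem is decidable relative to $\mathcal{O}$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3).

Assume (3). The search used for Fact \ref{fact:fp} can be carried out in the overgroup with the help of $\mathcal{O}$. The last paragraph of the proof of Proposition \ref{prop:main} then enumerates $\mathcal{A}$ relative to $\mathcal{O}$. The complement of $\mathcal{A}$ is recursively enumerable, so (4) holds.

Assume (4). A finitely generated linear group lies in $\mathrm{GL}_n(\Lambda)$, where $\Lambda$ is the ring generated by the entries of its generators and of their inverses. By Hilbert's basis theorem, $\Lambda$ is the quotient of a polynomial ring $\mathbb{Z}[t_1,\dots,t_s]$ by a finitely generated ideal. Equality in such quotients is uniformly decidable \cite[Chapter 4]{AL}. By listing all finite tuples of invertible matrices over all such rings, we obtain a sequence $G_0,G_1,\dots$ of groups with finite generating sets and uniformly solvable word problem. Every finitely generated linear group is isomorphic to one of them.

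Assign to each generator of $G_i$ a word in the generators of $G_j$. This assignment defines an injective homomorphism if and only if every word is trivial in $G_i$ exactly when its image is trivial in $G_j$. A failure of this condition can be found by a search, so $\mathcal{O}$ decides whether it holds. Consequently, with $\mathcal{O}$ we can list all finite chains
\[
\sigma=(G_{i_0}\hookrightarrow G_{i_1}\hookrightarrow\cdots\hookrightarrow G_{i_r})
\]
of injective homomorphisms given in this way.

For each chain $\sigma$, take a copy $G_\sigma$ of its last group. Whenever $\sigma'$ extends $\sigma$ by one step, identify the generators of $G_\sigma$ with their images in $G_{\sigma'}$. Let $T$ be the quotient of the free product of all the $G_\sigma$ by these identifications. The chains form a forest, and $T$ is the free product of the corresponding tree products. Hence every $G_\sigma$ embeds in $T$.

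A countable locally linear group is the increasing union of a sequence of finitely generated linear groups. It is therefore the union of the groups $G_\sigma$ along an infinite branch of the forest, and so it embeds in $T$.

The group $T$ has a presentation on countably many generators which can be enumerated with $\mathcal{O}$. The embedding of \cite{HNN} into a two-generator group replaces each generator by an explicit word, and so preserves this property. This proves (1).
\end{proof}

\end{document}
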